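\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\sC{\mathcal{C}}
\DeclareMathOperator\sdp{sdp}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\tr{tr}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{Convex Hypersurfaces and Their Semidefinite Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P10; Secondary: 14H50, 52A20, 90C22}

\begin{abstract}
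A convex body in $\R^n$ bounded by a smooth, positively curved hypersurface of degree $d$ is the projection of a spectrahedron. We determine how the size of that spectrahedron grows with $d$. For fixed $n$, matrices of size $O(d^{n/4})$ suffice, up to an additive term that is polynomial in a condition number and independent of $d$. With $2\times 2$ blocks, size $O(d^{n/2})$ suffices. The representations are exact, and both exponents are optimal. Near any one boundary point the condition number drops out. In particular, there is an open set of plane curves whose inner ovals need $d\times d$ matrices as spectrahedra, but only matrices of size about $\sqrt d$ as projections of spectrahedra.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge 2$, be a convex body whose boundary lies on the zero set of a real polynomial $P$ of degree $d$. To optimize over $K$ by semidefinite programming one needs a representation
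\begin{equation}\label{eq:lift}
K\,=\,\Bigl\{x\in\R^n \,:\, \exists\, w \ \ A_0+\sum_{i} x_iA_i+\sum_j w_jB_j\succeq 0\Bigr\},
\end{equation}
where the $A_i$ and $B_j$ are real symmetric $r\times r$ matrices. We call (\ref{eq:lift}) a \emph{lift} of \emph{size} $r$, and we write $\sdp(K)$ for the least size of a lift. If the matrices share a block diagonal form with blocks of size at most two, then (\ref{eq:lift}) is a \emph{second-order cone lift}. The least size of such a lift is $\soc(K)$. We ask how these two numbers depend on $d$.

The classical case is that of the inner oval of a \emph{Vinnikov curve}, a plane curve with a nest of ovals of maximal depth. Helton and Vinnikov \cite{HV} represented this oval with $r=d$ and no variables $w_j$. Plaumann, Sturmfels and Vinzant \cite{PSV} gave an exact algorithm for $d=4$, based on the $28$ bitangents. In higher dimension, Kummer and Netzer \cite{KN} recently proved that strictly hyperbolic polynomials define spectrahedra.

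For other convex bodies the variables $w_j$ are usually indispensable. Helton and Nie \cite{HN09,HN10} proved that a lift exists if the boundary is smooth and positively curved, and Scheiderer \cite{Sch25} showed that there is even a second-order cone lift. Some hypothesis is needed \cite{Sch18b}, except in the plane \cite{Sch18a}. The Helton--Nie lifts are made of moment matrices, the duals of Gram matrices. These have at least $\binom{n+\lceil d/2\rceil}{n}$ rows, a number of order $d^n$. In the other direction, Fawzi and Safey El Din \cite{FS} proved the lower bound $\sqrt{\log d}$ for every body whose algebraic boundary has degree $d$.

We show that the true order of growth is the fourth root of $d^n$. Throughout the paper, $C$ denotes constants that depend only on $n$ and may change from line to line. The same holds for the constants in $O(\cdot)$. After scaling $K$ and $P$ we may assume that $K$ lies in the cube $Q=[-\frac12,\frac12]^n$ and that $P$ is \emph{normalized}. This means that its partial derivatives of order at most $n+7$, including $P$ itself, are bounded by $1$ in absolute value on $[-1,1]^n$.

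\begin{Thm}\label{thm:main}
Let $K\subset Q$ be a convex body and let $P$ be a normalized polynomial of degree $d$ that vanishes on $\partial K$. Suppose that $\|\nabla P\|$ and all principal curvatures of $\partial K$ are at least $1/\kappa$ at each point of $\partial K$, where $\kappa\ge1$. Then
$$\sdp(K)\,\le\, C\bigl(d^{n/4}+\kappa^{96n}\bigr)\qquad\text{and}\qquad \soc(K)\,\le\, C\bigl(d^{n/2}+\kappa^{96n}\bigr).$$
\end{Thm}

We call $\kappa$ a \emph{condition number}. Its exponent has not been optimized. It stays bounded when a fixed smooth, positively curved body is approximated by algebraic ones of growing degree, provided the defining functions converge in $C^{n+7}$. Locally it plays no role at all.

\begin{Thm}\label{thm:local}
Let $P$ be any polynomial of degree $d$. Let $p$ be a zero of $P$ with $\nabla P(p)\neq0$ at which the boundary of $\{P\ge0\}$ is positively curved. Then there is a convex set $K$ that agrees with $\{P\ge0\}$ near $p$ and has $\sdp(K)\le Cd^{n/4}$. There is also one with $\soc(K)\le Cd^{n/2}$.
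\end{Thm}

The exponents of $d$ in these two theorems cannot be lowered.

\begin{Thm}\label{thm:lower}
Suppose that the $\binom{n+d}{n}$ coefficients of $P$ are algebraically independent over $\Q$. If the boundary of a convex set $K$ contains a non-empty open piece of the smooth real locus of $\{P=0\}$, then $\sdp(K)\ge d^{n/4}/C$ and $\soc(K)\ge d^{n/2}/C$.
\end{Thm}

Table \ref{table:sizes} sums up the situation. We are not aware of an earlier upper bound that is sublinear in $d$ for an open set of plane curves.

\begin{table}[htb]
\begin{tabular}{lcc}
Representation & Plane curves & Hypersurfaces in $\R^n$\\
\hline
Moment matrices & at least $d^2$ & at least $d^n$\\
Spectrahedron, if there is one & $d$ & at least $d$\\
Best second-order cone lift & $d$ & $d^{n/2}$\\
Best lift & $\sqrt d$ & $d^{n/4}$
\end{tabular}
\medskip
\caption{Order of the matrix size for generic $P$ with bounded $\kappa$.}
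\label{table:sizes}
\end{table}

The proofs build on several known ideas. The passage from factorizations to lifts is due to Gouveia, Parrilo and Thomas \cite{GPT}. Writing a tangent hyperplane as a positive combination of squared differences, and the treatment of strictly positive kernels, come from Scheiderer's tensor evaluation \cite{Sch21,Sch25}. Splitting exponents into digits is the method of Paterson and Stockmeyer \cite{PS}. Hrube\v s \cite{Hru} showed that a small multiple of an easily computed polynomial can be absorbed by a fixed monotone one, and Section 3 is a convex analogue of this. Theorem \ref{thm:lower} is a count of parameters, as in the work on generic polytopes in \cite{FRT,GRT}. The new ingredient is Lemma \ref{lem:matrix}. It shows that a product of two $r\times r$ matrices of functions, with all of its $r^2$ entries, can be built into an exact lift at cost $O(r)$.

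\medskip
Here is the plan of the paper. Section 2 reduces the construction of lifts to the factorization of kernels. In Section 3 we develop rules for bounding the Taylor remainders of sums and products by such factorizations. Section 4 applies them to the terms of high degree in $P$, and this is where the exponents $n/4$ and $n/2$ arise. In Section 5 we deal with the terms of low degree and prove Theorems \ref{thm:main} and \ref{thm:local}. Section 6 contains the lower bound and the application to Vinnikov curves. Section 7 extends the upper bounds to convex hulls and says what is left open.

\section{Kernels and Frames}

All norms of vectors and matrices are Euclidean unless we say otherwise, and $\langle A,B\rangle=\tr(A^TB)$. A \emph{kernel} on a set $\Omega\subset Q$ is a function $\Omega\times\Omega\to\R$. A \emph{frame} of size $r$ is an arbitrary map $X$ from $\Omega$ to the positive semidefinite $r\times r$ matrices. It is \emph{thin} if it is block diagonal with blocks of size at most two. We set
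$$\sC(X)\,=\,\bigl\{\,\langle X(x),Y(y)\rangle \,:\, Y \text{ is a frame of the same size as } X\,\bigr\}.$$
This is a convex cone of non-negative kernels. It is closed under multiplication by non-negative functions of $y$. It can only grow when a diagonal block is appended to $X$, and we call the size of that block the \emph{cost} of the step. A block that has been paid for can be used any number of times.

For a function $G$ on $\Omega$ we write $\Delta G=G(x)-G(y)$, and we put
$$q(x,y)\,=\,\|x-y\|^2 .$$
We use one source of elements of $\sC(X)$. If $F(x)$ is a matrix with $r$ columns and $F^TF$ is a block of $X$, then
\begin{equation}\label{eq:square}
\|F(x)H(y)\|^2\,=\,\bigl\langle F^TF(x),\,HH^T(y)\bigr\rangle\,\in\,\sC(X)
\end{equation}
for every matrix function $H$ with $r$ rows. In particular, for scalar functions $u,v\ge0$ and $g$, the kernels
\begin{equation}\label{eq:thin}
u(x)\,v(y)\qquad\text{and}\qquad u(x)\,v(y)\,(\Delta g)^2
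\end{equation}
need blocks of size one and two, given by $F=\sqrt u$ and $F=\sqrt u\cdot(g,1)$. All our frames will contain the blocks for $(\Delta x_1)^2,\dots,(\Delta x_n)^2$, so that $q\in\sC(X)$.

The following is the easy half of the factorization theorem in \cite{GPT}.

\begin{Lemma}\label{lem:lift}
Suppose that $\Omega$ affinely spans $\R^n$ and that the kernel
$$S(x,y)\,=\,\langle\nabla P(y),\,x-y\rangle$$
lies in $\sC(X)$ for a frame $X$ of size $r$. Then there is a set $K'$ with a lift of size $r$ such that
$$\conv(\Omega)\,\subset\, K'\,\subset\,\{x\in\R^n: S(x,y)\ge0\text{ for all }y\in\Omega\}.$$
If $X$ is thin then this is a second-order cone lift.
\end{Lemma}

\begin{proof}
Write $S=\langle X(x),Y(y)\rangle$. Consider the pairs $(x,Z)$, where $x\in\R^n$ and $Z$ is a symmetric matrix with the block structure of $X$, such that $S(x,y)=\langle Z,Y(y)\rangle$ for all $y\in\Omega$. They form an affine space. Let $K'$ be the set of $x$ that occur in a pair with $Z\succeq0$. This set is convex, it contains $\Omega$, and every $S(\,\cdot\,,y)$ is non-negative on it. The affine space projects onto $\R^n$, so it has a parametrization $Z=A_0+\sum x_iA_i+\sum w_jB_j$.
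\end{proof}

\section{Controlled Functions and Their Products}

In this section and the next, $\Omega=Q$. Let $G$ be a smooth function on $Q$ whose values are real numbers, vectors or matrices. Its \emph{Taylor remainder} is
$$RG\,=\,G(x)-G(y)-DG(y)(x-y).$$
We say that $G$ is \emph{$\gamma$-controlled} by the frame $X$ if
\begin{equation}\label{eq:control}
\gamma q-\|\Delta G\|^2\,\in\,\sC(X)\qquad\text{and}\qquad \gamma q+\langle\Lambda(y),RG\rangle\,\in\,\sC(X)
\end{equation}
for every function $\Lambda$ with $\|\Lambda(y)\|\le1$. For a scalar function the second condition is equivalent to $\gamma q\pm RG\in\sC(X)$. Thus (\ref{eq:control}) certifies bounds for the first and second derivatives of $G$. If $G$ is $\gamma$-controlled and $t\in\R$, then $tG$ is $\max(|t|,t^2)\gamma$-controlled.

\begin{Example}\label{ex:circle}
The coordinates $x_j$ are $1$-controlled. We claim that $s=(1-x_j^2)^{1/2}$ is $2$-controlled by a thin frame of size $O(1)$. The equation $x_j^2+s^2=1$ implies
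\begin{align*}
(\Delta x_j)^2-(\Delta s)^2&\,=\,\bigl(1-(x_j+y_j)^2\bigr)(\Delta x_j)^2+\bigl((s(x)+s(y))^2-1\bigr)(\Delta s)^2,\\
Rs&\,=\,-\frac{(\Delta x_j)^2+(\Delta s)^2}{2s(y)} .
\end{align*}
We have $|x_j|\le\frac12\le s$ on $Q$. Hence each of the two coefficients in the first line is a product of two factors $u(x)+v(y)$ with $u,v\ge0$. The first line is therefore a sum of eight kernels (\ref{eq:thin}). This gives the first condition in (\ref{eq:control}), and the second line then gives the other. \qed
\end{Example}

We begin with the rules that need only small blocks.

\begin{Lemma}\label{lem:scalar}
Let $g,g_1,\dots,g_N$ be $\gamma$-controlled scalar functions, and let $G$ be a $\gamma$-controlled function with values in $\R^N$. The following hold after appending blocks of size two, at the stated total cost.
\begin{enumerate}
\item The vector $(g_1,\dots,g_N)/\sqrt N$ is $\gamma$-controlled, at no cost.
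\item If $\sum|\lambda_i|\le1$ then $\sum\lambda_ig_i$ is $\gamma$-controlled, at cost $O(N)$.
\item If $L:\R^N\to\R^N$ is linear of operator norm at most $1$, then all coordinates of $LG$ are $\gamma$-controlled, at cost $O(N)$.
\item If $|g|\le1$ then $g^2$ is $4\gamma$-controlled, at cost $O(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first condition in (\ref{eq:control}) is the average of those for the $g_i$. For the second, add the kernels $|\Lambda_i(y)|\gamma q+\Lambda_i(y)Rg_i\in\sC(X)$ and use $\sum|\Lambda_i|\le\sqrt N$.

(2) The quadratic form $\sum|\lambda_i|t_i^2-(\sum\lambda_it_i)^2$ is a sum of $N$ squares of linear forms. At $t_i=\Delta g_i$ these are kernels (\ref{eq:thin}). The second condition holds by linearity.

(3) Write $\|t\|^2-\|Lt\|^2=\|Mt\|^2$ with $M:\R^N\to\R^N$ linear. Then
$$\gamma q-(\Delta(LG)_i)^2\,=\,\bigl(\gamma q-\|\Delta G\|^2\bigr)+\sum_j(\Delta(MG)_j)^2+\sum_{j\ne i}(\Delta(LG)_j)^2,$$
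and the same $2N$ blocks serve for all $i$. For the second condition take $\Lambda=\pm L^Te_i$.

(4) Argue as in Example \ref{ex:circle}, using $R(g^2)=2g(y)Rg+(\Delta g)^2$ and
\[4(\Delta g)^2-(\Delta(g^2))^2\,=\,\bigl(2-g(x)-g(y)\bigr)\bigl(2+g(x)+g(y)\bigr)(\Delta g)^2 .\qedhere\]
\end{proof}

A complex function is called $\gamma$-controlled if its real and imaginary parts are.

\begin{Cor}\label{cor:product}
Let $a,b$ be $\gamma$-controlled real or complex functions with $|a|,|b|\le1$. Then $ab$ is $64\gamma$-controlled after appending $O(1)$ blocks of size two.
\end{Cor}

\begin{proof}
If $a,b$ are real then $ab=(\frac{a+b}2)^2-(\frac{a-b}2)^2$. By (2) and (4), $ab/2$ is $4\gamma$-controlled, so $ab$ is $16\gamma$-controlled. In the complex case each part of $ab$ is a sum or difference of two real products, which costs another factor $4$.
\end{proof}

Larger blocks allow us to treat $r^2$ functions for the price of $r$.

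\begin{Lemma}\label{lem:matrix}
Let $A$ and $B$ be $\gamma$-controlled functions with values in $\R^{r\times r}$.
\begin{enumerate}
\item Let $L$ be a linear map from $\R^{r\times r}$ to a Euclidean space, of operator norm at most $1$. Then $L(A)$ is $\gamma$-controlled, at cost $2r$.
\item Suppose that $A(x)$ and $B(x)$ have operator norm at most $1$ for all $x\in Q$. Then the matrix product $AB$ is $4\gamma$-controlled, at cost $8r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) There is a linear map $M:\R^{r\times r}\to\R^{r\times r}$ with $\|t\|^2-\|L(t)\|^2=\|M(t)\|^2$. Put $G=M(A)$. Then $\|\Delta A\|^2-\|\Delta L(A)\|^2=\|\Delta G\|^2$, and
$$\Delta G\,=\,\begin{pmatrix}G(x)&I\end{pmatrix}\begin{pmatrix}I\\-G(y)\end{pmatrix}.$$
So (\ref{eq:square}) applies with $2r$ columns. For the second condition in (\ref{eq:control}), move $L$ to $\Lambda$ by taking its adjoint.

(2) Consider the three matrices
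$$F_1=\begin{pmatrix}AB&A&I\end{pmatrix},\qquad F_2=\begin{pmatrix}EB&E\end{pmatrix},\qquad F_3=\begin{pmatrix}A^T&B&I\end{pmatrix},$$
where $E=(I-A^TA)^{1/2}$. They have $8r$ columns in all. We append the blocks $F_i^TF_i$.

Put $T=(I-BB^T)^{1/2}$. Since $\Delta(AB)=A(x)\,\Delta B+\Delta A\,B(y)$, the parallelogram law gives
\begin{multline*}
2\|\Delta A\|^2+2\|\Delta B\|^2-\|\Delta(AB)\|^2\\
=\,\|A(x)\,\Delta B-\Delta A\,B(y)\|^2+2\|\Delta A\,T(y)\|^2+2\|E(x)\,\Delta B\|^2 .
\end{multline*}
The first matrix on the right equals $A(x)B(x)-2A(x)B(y)+A(y)B(y)$. So the first two matrices have the form $F_1(x)H(y)$, and the third has the form $F_2(x)H(y)$. By (\ref{eq:square}) the right hand side lies in $\sC(X)$. Adding $2(\gamma q-\|\Delta A\|^2)$ and $2(\gamma q-\|\Delta B\|^2)$ yields $4\gamma q-\|\Delta(AB)\|^2\in\sC(X)$.

For the second condition we use
$$R(AB)\,=\,A(y)\,RB+RA\,B(y)+\Delta A\,\Delta B .$$
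Let $\Lambda=\Lambda(y)$ have norm at most $1$. Then so do $A(y)^T\Lambda$ and $\Lambda B(y)^T$. Hence the inner product of $\Lambda$ with the first two terms lies in $\sC(X)-2\gamma q$. With $T'=(I-\Lambda\Lambda^T)^{1/2}$ we have
$$2\langle\Lambda,\Delta A\,\Delta B\rangle+\|\Delta A\|^2+\|\Delta B\|^2\,=\,\|(\Delta A)^T\Lambda+\Delta B\|^2+\|(\Delta A)^TT'\|^2 .$$
Both matrices on the right have the form $F_3(x)H(y)$. So $\langle\Lambda,\Delta A\,\Delta B\rangle$ lies in $\sC(X)-\gamma q$, and altogether $3\gamma q+\langle\Lambda,R(AB)\rangle\in\sC(X)$.
\end{proof}

Rectangular matrices are covered by padding them with zeros.

\section{Polynomials as Products of Four Vectors}

Put $z_j=x_j+\sqrt{-1}\,(1-x_j^2)^{1/2}$. If $x_j=\cos\theta_j$ with $0\le\theta_j\le\pi$, then $z_j$ is the point of the unit circle with argument $\theta_j$. A real polynomial of degree $d$ has a \emph{Chebyshev expansion}
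$$P\,=\,\sum_{\alpha\in\Z^n,\ |\alpha|\le d}c_\alpha z^\alpha,\qquad\text{where }|\alpha|=\max_j|\alpha_j| .$$
This is the Fourier series of $P(\cos\theta_1,\dots,\cos\theta_n)$. The $c_\alpha$ are real and invariant under sign changes of the $\alpha_j$. In particular, each partial sum over a range of values of $|\alpha|$ is again a real polynomial in $x$.

\begin{Prop}\label{prop:block}
Let $k\ge2$ be a power of two and let $h=\sum_{|\alpha|<k^4/2}c_\alpha z^\alpha$ be a real polynomial, with coefficient vector $c$. Then $h=\lambda g$, where
$$0\le\lambda\le Ck^{3n+24}\|c\|$$
and $g$ is $1$-controlled by a frame of size $O(k^n)$. The same holds with a thin frame of size $O(k^{2n})$.
\end{Prop}

\begin{proof}
We write each $\alpha_j+k^4/2$ with four digits in base $k$. This gives a unique expression
$$\alpha\,=\,a_0+ka_1+k^2a_2+\Bigl(k^3a_3-\tfrac{k^4}2(1,\dots,1)\Bigr),\qquad a_i\in\{0,\dots,k-1\}^n .$$
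Accordingly $z^\alpha$ is a product of four monomials, taken from four lists of length $k^n$.

All monomials in these lists are obtained from the $z_j$ and their conjugates by $O(k^n)$ multiplications, nested at most $4\log_2k+2n$ deep. Indeed, repeated squaring gives $z_j^{k^i}$ for $i\le3$ and $\bar z_j^{\,k^4/2}$. The powers $\zeta^a$ with $a<k$ of $\zeta=z_j^{k^i}$ come from $\zeta^a=\zeta^{\lfloor a/2\rfloor}\zeta^{\lceil a/2\rceil}$. Finally we multiply over $j$. All these functions have absolute value $1$, and $64^{4\log_2k}=k^{24}$. By Example \ref{ex:circle} and Corollary \ref{cor:product}, they are $\gamma$-controlled by one thin frame of size $O(k^n)$, where $\gamma=Ck^{24}$.

Let $N=2k^n$. For $i=0,1,2,3$ let $v_i\in\R^N$ consist of the real and imaginary parts of the $i$th list, divided by $\sqrt N$. Then $\|v_i\|\le1$, and $v_i$ is $\gamma$-controlled by Lemma \ref{lem:scalar}(1). The real part of a product of four complex numbers is a signed sum of eight products of their real and imaginary parts. Hence $h$ is a $4$-linear form in $v_0,v_1,v_2,v_3$ whose coefficient vector has norm $\sqrt8\,N^2\|c\|$. We can therefore write
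\begin{equation}\label{eq:trace}
h\,=\,\sqrt8\,N^2\|c\|\cdot\tr\bigl(L(U)\,W\bigr),\qquad U=v_0v_1^T,\quad W=v_2v_3^T,
\end{equation}
where $L:\R^{N\times N}\to\R^{N\times N}$ is linear of operator norm at most $1$. The matrices $U$, $W$ and $L(U)$ have norm at most $1$.

We now apply Lemma \ref{lem:matrix} five times: to form $U$, to form $W$, to apply $L$, to multiply $L(U)$ by $W$, and to apply $\tr/\sqrt N$. At cost $O(N)$, the function $g_0=\tr(L(U)W)/\sqrt N$ becomes $16\gamma$-controlled.

For a thin frame we work entry by entry. The entries of $NU$ and $NW$ are $64\gamma$-controlled by Corollary \ref{cor:product}. By Lemma \ref{lem:scalar}(1) and (3), so are the matrix $U$ and then the entries of $L(U)$. We form the $N^2$ products $L(U)_{ij}(NW)_{ji}$ and average them by Lemma \ref{lem:scalar}(2). At cost $O(N^2)$, the function $g_0=\tr(L(U)W)/N$ becomes $64^2\gamma$-controlled.

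In both cases $g=g_0/(64^2\gamma)$ is $1$-controlled, and (\ref{eq:trace}) gives $h=\lambda g$ with $\lambda\le CN^3\gamma\|c\|$.
\end{proof}

Note that the roughly $N^4$ coefficients of $h$ enter only through the linear map $L$, and Lemma \ref{lem:matrix}(1) pays for $L$ with one block of size $2N$.

\begin{Cor}\label{cor:split}
Let $P$ be a normalized polynomial of degree $d\ge1$ and let $0<\epsilon\le1$. Then
$$P\,=\,P_0+\epsilon g,$$
where $P_0$ is a polynomial of degree at most $C/\epsilon$ whose derivatives of order at most three are bounded by $C$ on $Q$. The function $g$ is $1$-controlled by a frame of size $O(d^{n/4})$, and also by a thin frame of size $O(d^{n/2})$.
\end{Cor}

\begin{proof}
The derivatives of $P(\cos\theta_1,\dots,\cos\theta_n)$ of order at most $n+7$ are bounded by $C$. So Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_\alpha(1+|\alpha|)^{2n+14}\,c_\alpha^2\,\le\, C .
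\end{equation}
For each power of two $k\ge2$, let $h_k$ be the part of the Chebyshev expansion of $P$ with $k^4/32\le|\alpha|<k^4/2$. Its coefficient vector has norm at most $Ck^{-4n-28}$. By Proposition \ref{prop:block}, $h_k=\lambda_kg_k$, where $g_k$ is $1$-controlled and $\lambda_k\le Ck^{-4}$.

Choose a power of two $k_0$ with $k_0^4\le C/\epsilon$ and $\sum_{k>k_0}\lambda_k\le\epsilon$. Let $P_0$ be the part of $P$ with $|\alpha|<k_0^4/2$. Then $g=\sum_{k>k_0}(\lambda_k/\epsilon)g_k$ is $1$-controlled by Lemma \ref{lem:scalar}(2). Only terms with $k^4\le32d$ occur. The sizes of their frames form a geometric series, so the total is as stated.

Finally, (\ref{eq:parseval}) and the Cauchy--Schwarz inequality give $\sum(1+|\alpha|)^3|c_\alpha|\le C$. Since $\arccos$ is smooth on $[-\frac12,\frac12]$, this bounds the derivatives of $P_0$.
\end{proof}

\section{Constructing the Lift}

It remains to treat the polynomial $P_0$. Its degree will not depend on $d$, so we can afford a crude method. The next lemma is a quantitative form of \cite[Prop.~3.5]{Sch21}.

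\begin{Lemma}\label{lem:positive}
Let $M(x,y)$ be a symmetric matrix of polynomials of degree at most $D$, where $D\ge1$, with operator norm at most $1$ on $Q\times Q$. Suppose that $M(x_0,y_0)\succeq\eta I$, where $x_0,y_0\in Q$ and $0<\eta\le1$. Let $\delta=\eta/(8nD^2)$. For $\|x-x_0\|\le\delta$ and $\|y-y_0\|\le\delta$ we have
$$M(x,y)\,=\,\sum_iu_i(x)\,v_i(y)\,M_i,$$
with $O(D^{2n})$ terms, functions $u_i,v_i\ge0$, and constant matrices $M_i\succeq0$.
\end{Lemma}

\begin{proof}
Put $\xi=(x-x_0)/\delta$ and $\zeta=(y-y_0)/\delta$, and expand $M=\sum M_{ab}\,\xi^a\zeta^b$. Let $m_{ab}$ be the operator norm of $M_{ab}$. By Markov's inequality, each differentiation multiplies the maximum norm on $Q\times Q$ by at most $2D^2$. Hence
$$\sum_{(a,b)\ne0}m_{ab}\,\le\, e^{4nD^2\delta}-1\,\le\,\eta .$$
So $M$ is the sum of a constant positive semidefinite matrix and the matrices
$$m_{ab}I+\xi^a\zeta^bM_{ab}\,=\,\sum_{\sigma,\tau=\pm1}\frac{1+\sigma\xi^a}2\cdot\frac{1+\tau\zeta^b}2\cdot\bigl(m_{ab}I+\sigma\tau M_{ab}\bigr)$$
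for $(a,b)\ne0$. These have the required form because $|\xi^a|,|\zeta^b|\le1$.
\end{proof}

For a polynomial $f$ and a number $\mu\ge1$ we define a symmetric matrix of polynomials
$$M_f(x,y)\,=\,\mu\beta\beta^T-\int_0^1(1-\tau)\,\nabla^2f\bigl(y+\tau(x-y)\bigr)\,d\tau,$$
where $\beta=\int_0^1\nabla f(y+\tau(x-y))\,d\tau$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\mu(\Delta f)^2-Rf\,=\,(x-y)^TM_f(x,y)\,(x-y).
\end{equation}
The three upper bounds in this paper all rest on the following result.

\begin{Prop}\label{prop:slack}
Let $P$ be a normalized polynomial of degree $d\ge1$ that vanishes on a set $\Omega\subset Q$, and let $\mu\ge1$. Suppose that, for all $x,y\in\Omega$,
\begin{equation}\label{eq:hyp}
S(x,y)\,\ge\,\frac{q(x,y)}\mu\qquad\text{and}\qquad \mu\,\nabla P(y)\nabla P(y)^T-\tfrac12\nabla^2P(y)\,\succeq\,\frac I\mu .
\end{equation}
Then $S\in\sC(X)$ for a frame $X$ on $\Omega$ of size $O(d^{n/4}+\mu^{24n})$, and for a thin frame of size $O(d^{n/2}+\mu^{24n})$.
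\end{Prop}

\begin{proof}
Write $P=P_0+\epsilon g$ as in Corollary \ref{cor:split}, with $\epsilon$ to be chosen. On $\Omega\times\Omega$ we have $\Delta P=0$. Hence $S=-RP$ and $\Delta P_0=-\epsilon\Delta g$ there, and so
\begin{equation}\label{eq:decomp}
S\,=\,E+\epsilon\,(q-Rg)+\mu\epsilon^2\bigl(q-(\Delta g)^2\bigr),
\end{equation}
where
$$E\,=\,\mu(\Delta P_0)^2-RP_0-(\epsilon+\mu\epsilon^2)\,q .$$
The last two terms in (\ref{eq:decomp}) lie in $\sC(X)$ for either frame of Corollary \ref{cor:split}, restricted to $\Omega$. It suffices to write $E$ on $\Omega\times\Omega$ as a sum of $O(\mu^{24n})$ kernels (\ref{eq:thin}).

By (\ref{eq:taylor}) we have $E=(x-y)^TM(x,y)(x-y)$ with $M=M_{P_0}-(\epsilon+\mu\epsilon^2)I$. Since $g$ is $1$-controlled, the inequalities $|Rg|\le q$ and $(\Delta g)^2\le q$ hold pointwise on $Q\times Q$. In particular $\nabla g$ and $\nabla^2g$ are bounded by $C$ on $Q$. Now (\ref{eq:hyp}) and (\ref{eq:decomp}) show that
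$$E(x,y)\,\ge\,(\mu^{-1}-C\mu\epsilon)\,q(x,y)\qquad\text{and}\qquad M(y,y)\,\succeq\,(\mu^{-1}-C\mu\epsilon)\,I$$
for $x,y\in\Omega$. We fix $\epsilon=1/(C\mu^2)$ so that both factors are at least $1/(2\mu)$. Then $E$ and $M$ have degree at most $D=C\mu^2$. Moreover $E$, $M$ and the first derivatives of $M$ are bounded by $C\mu$ on $Q\times Q$.

Consequently, with $\rho=1/(C\mu^2)$, each pair $x_0,y_0\in\Omega$ falls into one of two cases:
\begin{itemize}
\item[(a)] $\|x_0-y_0\|\le\rho$, and then $M(x_0,y_0)\succeq I/(4\mu)$;
\item[(b)] $\|x_0-y_0\|>\rho$, and then $E(x_0,y_0)\ge\rho^2/(2\mu)$.
\end{itemize}
We apply Lemma \ref{lem:positive} to $M/(C\mu)$ in case (a), and to the $1\times1$ matrix $E/(C\mu)$ in case (b). In both cases we may take $\eta=1/(C\mu^6)$, so that $\delta=1/(C\mu^{10})$. In case (a), each form $(x-y)^TM_i(x-y)$ is a sum of $n$ squares $(\Delta\ell)^2$ with $\ell$ linear. So in either case $E$ is a sum of $O(\mu^{4n})$ kernels (\ref{eq:thin}) on the product of the balls of radius $\delta$ around $x_0$ and $y_0$.

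Partition $\Omega$ into $O(\mu^{10n})$ non-empty sets of diameter at most $\delta$, and pick a point in each. For each ordered pair of these sets take the sum just found, and multiply the functions $u$ and $v$ in it by the two indicator functions. Adding over all $O(\mu^{20n})$ pairs gives the required expression for $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega=\partial K$. After changing the sign of $P$ if necessary, $\nu=\nabla P/\|\nabla P\|$ is the inner unit normal. We check (\ref{eq:hyp}) with $\mu=C\kappa^4$.

By Blaschke's rolling theorem \cite[\S3.2]{Schn}, a convex body whose principal curvatures are at least $1/\kappa$ lies in each ball of radius $\kappa$ that is tangent to it with the same inner normal. This says that $\langle\nu(y),x-y\rangle\ge q/(2\kappa)$. Hence $S\ge q/(2\kappa^2)$.

Next write a vector as $v=w+t\nu$, with $w$ tangent to $\partial K$ at $y$. The second fundamental form is the restriction of $-\nabla^2P/\|\nabla P\|$ to the tangent space, and $\nabla^2P$ is bounded by $C$. Therefore
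$$-v^T\nabla^2P\,v\,\ge\,\frac{\|w\|^2}{\kappa^2}-C|t|\,\|w\|-Ct^2\,\ge\,\frac{\|w\|^2}{2\kappa^2}-C\kappa^2t^2 .$$
Since $\langle\nabla P,v\rangle^2\ge t^2/\kappa^2$, the second inequality in (\ref{eq:hyp}) follows.

Now apply Proposition \ref{prop:slack} and Lemma \ref{lem:lift}. The body $K$ is both the convex hull of $\partial K$ and the intersection of its tangent half-spaces, so $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose affine coordinates $x=(x',x_n)$ centered at $p$ in which $P$ equals $x_n-\|x'\|^2$ plus terms of weight at least three. Here $x_n$ has weight two and the other variables have weight one. As $t\to0$, the polynomials $t^{-2}P(tx',t^2x_n)$ converge to $x_n-\|x'\|^2$. After a linear change of coordinates and a scaling, we may thus assume that $P$ is as close as we like to $(x_n-\|x'\|^2)/(4n)$. In particular $P$ is normalized.

Let $\Omega$ be the set of zeros of $P$ in $Q$ with $\|x'\|\le\frac12$. It is the graph of a function $\phi(x')$ that is $C^2$-close to $\|x'\|^2$. So (\ref{eq:hyp}) holds with $\mu=C$. Proposition \ref{prop:slack} and Lemma \ref{lem:lift} give a set $K'$, with a lift of the stated size, that lies between $\conv(\Omega)$ and the intersection of the tangent half-spaces. Both of these sets agree with $\{x_n\ge\phi(x')\}$ near the origin.
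\end{proof}

\section{Generic Hypersurfaces and Vinnikov Curves}

A lift of size $r$ involves about $r^2$ matrices with about $r^2$ entries each, while $P$ has about $d^n$ coefficients. This explains the exponent $n/4$, and it shows that our construction stores the coefficients of $P$ with the least possible waste, up to a constant factor.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider a lift (\ref{eq:lift}) of $K$. Let $t$ be the dimension of the space of symmetric matrices with its block structure. We have $t\le r^2$ in general, and $t\le2r$ for a second-order cone lift. We may assume that the $B_j$ are linearly independent, so there are at most $t$ of them. The entries of all the matrices then generate a field $F\subset\R$ of transcendence degree at most $(n+1+t)\,t$ over $\Q$.

By quantifier elimination, $K$ is described by sign conditions on polynomials over $F$. So some non-zero $f\in F[x]$ vanishes on $\partial K$. The generic polynomial $P$ is absolutely irreducible because $n\ge2$, and an open piece of its smooth real locus is Zariski dense in its zero set. Hence $P$ divides $f$. It follows that the ratios of the coefficients of $P$ are algebraic over $F$. We conclude that
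$$(n+1+t)\,t\,\ge\,\binom{n+d}n-1\,\ge\,\frac{d^n}{n!},$$
and therefore $t\ge d^{n/2}/C$.
\end{proof}

\begin{Example}
Let $n=2$ and let $d$ be even. The curve defined by
$$\frac1{64}\,\bigl(1-16\|x\|^2\bigr)\prod_{j=1}^{d/2-1}\bigl(1-j\epsilon\|x\|^2\bigr)$$
consists of $d/2$ concentric circles. For small $\epsilon>0$ this polynomial is normalized, and the inner disc satisfies the hypotheses of Theorem \ref{thm:main} with $\kappa=9$. All the inequalities involved are strict. So they persist on an open set of polynomials $P$ of degree $d$, and so does the nest of $d/2$ ovals.

Let $K$ be the region inside the inner oval. By \cite{HV}, it is a spectrahedron defined by $d\times d$ matrices. If $P$ is irreducible then smaller matrices are impossible, because $P$ must divide the determinant. On the other hand, Theorems \ref{thm:main} and \ref{thm:lower} show that
$$\sqrt d/C\,\le\,\sdp(K)\,\le\, C\sqrt d\qquad\text{and}\qquad d/C\,\le\,\soc(K)\,\le\, Cd$$
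for almost all $P$ in this open set, with an absolute constant $C$. Thus, once projections are allowed, the determinantal representation is too large by a factor of order $\sqrt d$. Its size can be matched, up to a constant, by $2\times2$ blocks alone. \qed
\end{Example}

\section{Convex Hulls}

A real hypersurface often has several components, as does the Edge quartic with its four ovals in \cite{PSV}. One then wants a lift of the convex hull. Such lifts exist under a curvature hypothesis by \cite{HN09}. Their size depends on $d$ in the same way as before.

\begin{Thm}\label{thm:hull}
Let $P$ be a normalized polynomial of degree $d$. Suppose that the set $T=\{x\in[-1,1]^n:P(x)\ge0\}$ is non-empty and lies in $Q$, and let $K=\conv(T)$. Assume that $\|\nabla P\|$ and all principal curvatures of $\partial T$ are at least $1/\kappa$ at each extreme point of $K$, where $\kappa\ge1$. Then
$$\sdp(K)\,\le\, C\kappa^{8n}\bigl(d^{n/4}+\kappa^{96n}\bigr)\qquad\text{and}\qquad\soc(K)\,\le\, C\kappa^{8n}\bigl(d^{n/2}+\kappa^{96n}\bigr).$$
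\end{Thm}

\begin{proof}
Let $p$ be an extreme point of $K$. As in the proof of Theorem \ref{thm:main}, we have $M_P(p,p)\succeq I/\mu$ for $\mu=C\kappa^4$. Choose $\rho=1/(C\mu^2)$ so that $M_P(x,y)\succeq I/(2\mu)$ and $\nabla P(y)\neq0$ whenever $x$ and $y$ are within distance $\rho$ of $p$. Let $\Omega$ be the set of zeros of $P$ within distance $\rho$ of $p$. On $\Omega\times\Omega$, equation (\ref{eq:taylor}) reads $S=(x-y)^TM_P(x,y)(x-y)$. So (\ref{eq:hyp}) holds with $2\mu$ in place of $\mu$.

Let $K'$ be the set given by Proposition \ref{prop:slack} and Lemma \ref{lem:lift}. Let $K_p$ be its intersection with the cube of diameter $\rho$ centered at $p$. This takes $2n$ more linear inequalities. The set $K_p$ contains all zeros of $P$ in that cube.

We claim that $K_p\subset T$. Let $x\notin T$ be a point of the cube, and let $y$ be a nearest point of $T$. Then $\|x-y\|\le\|x-p\|\le\rho/2$, so $y\in\Omega$. Moreover $x-y$ is a negative multiple of $\nabla P(y)$. Thus $S(x,y)<0$ and $x\notin K'$.

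The extreme points of $K$ are covered by $O(\rho^{-n})=O(\kappa^{8n})$ such cubes, and $K$ is the convex hull of the corresponding sets $K_p$. To get a lift of $K$ we use the usual homogenization \cite{HN09}. Write $x=\sum_px^{(p)}$ and $1=\sum_p\lambda_p$ with $\lambda_p\ge0$. Impose the matrix inequality of $K_p$ on $x^{(p)}$, with its constant term multiplied by $\lambda_p$. If $\lambda_p=0$ then this forces $x^{(p)}=0$, since $K_p$ is non-empty and bounded. After eliminating variables by means of the linear equations, we obtain a lift of $K$ of the stated size.
\end{proof}

We end with what has not been proved. Our global bounds are sharp in $d$ but not in $\kappa$, and they say nothing about bodies with singular or flat boundary points. In particular they do not decide in which small dimensions every convex semialgebraic set has a lift. In the plane lifts always exist \cite{Sch18a}, and there one can ask whether the condition number is needed at all. Does every plane convex set bounded by a curve of degree $d$ have a lift of size $d^{1/2+o(1)}$? By Theorem \ref{thm:lower}, this would be best possible.

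\end{document}
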